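\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,esint,hyperref}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thrm}{Theorem}
\newtheorem{prpstn}{Proposition}[section]
\newtheorem{lmm}[prpstn]{Lemma}
\newtheorem{crllr}[prpstn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmrk}{Remark}

\begin{document}

\title{Close encounters and the mean-field limit for sedimenting particle pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ pairs of inertialess spheres of radius $R\sim 1/N$ settling in a Stokes fluid, the two spheres of a pair being at a distance comparable to $R$. Mecherbet proposed a transport-Stokes equation for the positions and orientations of the pairs, assuming that the concentration is small and that a minimal distance of order $N^{-1/2}$ persists in time. We show that the orientation drift in this equation must be replaced by a relative velocity of Batchelor--Green type. We derive the corrected equation with no smallness and no minimal distance, provided that the Coulomb potential of the cloud stays bounded and that close neighbours have a negligible cumulated effect on a typical pair. We then ask whether assumptions on the initial configuration alone are enough. They are when the orientation is a smooth function of the position. In contrast, every bounded and compactly supported density in position and orientation is the limit of optimally separated configurations for which the mean-field limit fails.
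\end{abstract}
\maketitle

\section*{Introduction}
A cloud of small inertialess spheres settling in a viscous fluid is described by the transport-Stokes system as long as the spheres are far apart compared with their radius. This was established in \cite{JO,Hofer,Me1}, see also \cite{HS}. Much less is known when the particles carry an orientation, because orientations respond to the gradient of the fluid velocity, whose kernel is as singular as the Coulomb force. Duerinckx \cite{Du} derived a model with orientations in a regime where the mean buoyancy force is as small as the volume fraction. H\"ofer, Mecherbet and Schubert \cite{HMS1} showed that no mean-field model describes orientations to first order in the volume fraction.

Mecherbet \cite{Me2} considered a cloud of $N$ pairs of spheres of radius $R=r_0/(2N)$. A pair has a center $x$ and an orientation $\xi$, and its spheres are centered at $x\pm R\xi$. Here the orientation matters at leading order, since it determines the settling velocity. The main theorem of \cite{Me2} identifies the limit of the empirical measure $\mu^N$. It assumes that $r_0$ is small, depending on the limit spatial density $\rho\in L^\infty$, and that on the whole time interval
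\begin{equation}\label{old}
1<M_2\le|\xi_i|\le M_1,\qquad W_\infty\to0,\qquad W_\infty^3\le C d_{\min}^2 .
\end{equation}
Here $d_{\min}$ is the minimal distance between the centers, and $W_\infty$ is the infinite Wasserstein distance between their empirical measure and $\rho$. These conditions force $d_{\min}\gtrsim N^{-1/2}$. Whether they propagate from time zero is left open in \cite{Me2}, even when $\xi$ is a function of $x$, because of a logarithmic loss in the estimates. We know of no later progress on this model.

In this paper we correct the limit equation and derive it without smallness, minimal distance or bounds on the orientations. We then turn to the statement one would most like to have, namely convergence for all well-separated and well-distributed initial configurations. We prove it, locally in time, for orientations correlated to positions, and we disprove it for every bounded, compactly supported density in $(x,\xi)$.

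We first describe the microscopic model. Let $r_0>0$ be arbitrary, $R=r_0/(2N)$ and $\cO=\{\xi\in\R^3:|\xi|>1\}$. The state of the $i$-th pair is $z_i=(x_i,\xi_i)\in\R^3\times\cO$. We enumerate the $2N$ points $x_i\pm R\xi_i$ as $y_\beta$, and the closed balls $\overline B(y_\beta,R)$ are disjoint. Let $\cH$ be the space of divergence-free fields in $\dot H^1(\R^3)$, with scalar product $(u,\phi)=\int\nabla u:\nabla\phi$ and norm $\|\cdot\|$. A field of $\cH$ is \emph{admissible} if it is constant on each ball. Let $\kappa g\neq0$ be the settling velocity of a single sphere and $f=6\pi\kappa g$. The fluid velocity is the admissible field $u^N$ such that
\begin{equation}\label{micro}
(u^N,\phi)=Rf\cdot\sum_\beta\phi(y_\beta)\quad\text{for all admissible }\phi,\qquad\text{and}\qquad \dot y_\beta=u^N(y_\beta).
\end{equation}
This is the weak form of the model of \cite{Me2}, in which the spheres do not rotate. If ``admissible'' means equal to a rigid motion on each ball, then \eqref{micro} describes torque-free spheres. All our statements and proofs hold for both models.

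The limit system is
\begin{equation}\label{limit}
\left\{
\begin{array}{l}
\partial_t\mu+\div_x\big[(V(\xi)+u)\mu\big]+\div_\xi\big[\cB(\xi)\nabla u\ \mu\big]=0,\\[2pt]
-\Delta u+\nabla p=6\pi r_0\kappa g\rho,\qquad \div u=0,\qquad \rho=\int\mu\,d\xi .
\end{array}\right.
\end{equation}
The vector $V(\xi)$ is the settling velocity of an isolated pair, denoted $\mathbb A(\xi)^{-1}\kappa g$ in \cite{Me2}. For a traceless matrix $E$, the vector $\cB(\xi)E$ is half the relative velocity of two force-free unit spheres centered at $\pm\xi$ in the ambient flow $x\mapsto Ex$. For torque-free spheres it was computed by Batchelor and Green \cite{BG}. Both coefficients are defined in Section \ref{s:two}.

\subsection{Assumptions and main results}
Let $\Phi(x)=\frac1{8\pi}\big(\frac{\mathbb I}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ be the Oseen tensor, and set $K_0=r_0\Phi f$ and $K_1=\nabla K_0$. Let $\cP$ be the space of probability measures on $\R^6$ with the bounded Lipschitz metric. We call $\mu\in C([0,T];\cP)$ a \emph{solution} of \eqref{limit} if $\mu_t$ is the law at time $t$ of a random continuous path $(x,\xi)$ in $\R^3\times\cO$ which almost surely satisfies, in integral form,
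\begin{equation}\label{char}
\int_0^T\!\!\int\frac{\rho_t(dy)\,dt}{|x(t)-y|^2}<\infty,\qquad
\dot x=V(\xi)+K_0*\rho_t(x),\qquad \dot\xi=\cB(\xi)\,K_1*\rho_t(x).
\end{equation}
If $\rho$ is bounded, this says that $\mu_0$ is transported by the characteristic flow. Local existence and uniqueness in that class are proved in Appendix \ref{a:wp}.

We set $\mu^N_t=\frac1N\sum_i\delta_{z_i(t)}$ and denote by $\rho^N_t$ its first marginal. We write $\beta\not\sim i$ when the sphere $\beta$ does not belong to the pair $i$, and we define
$$
d_{i\beta}=R+|x_i-y_\beta|,\qquad S_i^\eps=\frac1N\sum_{\beta\not\sim i,\ |x_i-y_\beta|\le\eps}\frac1{d_{i\beta}^2},\qquad I_i^\eps=\int_0^TS_i^\eps\,dt .
$$
The first result uses two assumptions. One is that, for some $P$ independent of $N$ and $t$,
\begin{equation}\label{H1}\tag{H1}
\sup_{x\in\R^3}\sum_\beta\frac{R}{R+|x-y_\beta|}\le P .
\end{equation}
The other is that close neighbours have a small cumulated effect on most pairs:
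\begin{equation}\label{H2}\tag{H2}
\lim_{\eps\to0}\ \limsup_{N\to\infty}\ \frac1N\sum_i\min(1,I_i^\eps)=0 .
\end{equation}
Spheres of different pairs may come arbitrarily close to contact, and $o(N)$ pairs may break up or exchange partners.

\begin{thrm}\label{t1}
Consider solutions of \eqref{micro} on $[0,T]$ satisfying \eqref{H1} and \eqref{H2}. Assume that $\mu^N_0$ converges weakly to a probability measure $\mu_0$ on $\R^3\times\cO$. Then $(\mu^N)$ is relatively compact in $C([0,T];\cP)$, and every limit point is a solution of \eqref{limit} with initial datum $\mu_0$.
\end{thrm}

\begin{rmrk}
The equation stated in \cite{Me2} has the drift $\nabla u\,\xi$ in place of $\cB(\xi)\nabla u$. These differ: by Lemma \ref{l:coef}, the radial part of $\cB(\xi)E$ vanishes as $|\xi|\to1$. The discrepancy comes from Proposition 3.2 of \cite{Me2} (we use the numbering of the arXiv version). The remainder in the relative velocity is stated there to be $o(R)$. Proposition \ref{p:vel} below shows that it is in general of order $R$, like the main term.
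\end{rmrk}

\begin{rmrk}
Assume \eqref{old} with $\rho$ bounded. A ball of radius $r$ contains at most $CN(r+W_\infty)^3$ centers, and the $k$-th nearest neighbour of a center is at distance at least $ck^{1/3}d_{\min}$. This gives \eqref{H1} and $S_i^\eps\le C\eps+CW_\infty N^{-2/3}d_{\min}^{-2}$. So \eqref{old} implies \eqref{H2}, except possibly when $W_\infty\simeq N^{-1/3}$ and $d_{\min}\simeq N^{-1/2}$ at the same time. We do not treat that corner, in which the error bound of \cite[Proposition B.2]{Me2} does not tend to zero either.
\end{rmrk}

The other two results make assumptions at time zero only. Set $a=N^{-1/3}$. A sequence of initial configurations is \emph{well prepared} for $\mu_0$ if $\mu^N_0\to\mu_0$ weakly, the $z_i(0)$ lie in a fixed compact subset of $\R^3\times\cO$, $d_{\min}(0)\ge ca$, and $\nu=\rho_0^N-\rho_0$ satisfies
\begin{equation}\label{D}
\Big|\int\phi\,d\nu\Big|\le Ca\,r^3\|\nabla\phi\|_\infty\quad\text{for all Lipschitz $\phi$ supported in a ball of radius }r\ge a .
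\end{equation}
For bounded $\rho_0$, condition \eqref{D} follows from $W_\infty(0)\le Ca$. Unlike the latter, it can be met for every bounded $\rho_0$ with compact support (Appendix \ref{a:conf}). The sequence is \emph{locally symmetric} if, for every odd $\phi\in C_c(\R^3)$,
\begin{equation}\label{sym}
\max_i\Big|\sum_j\phi\Big(\frac{x_j(0)-x_i(0)}a\Big)\Big|\to0 .
\end{equation}

Let $\alpha\in(0,1)$ and let $\rho_0\in C^\alpha$ be a compactly supported probability density. Let $F_0\in C^{1,\alpha}(\R^3;\R^3)$ be bounded with $\inf|F_0|>1$, and set $\mu_0=\rho_0\otimes\delta_{F_0}$. We denote by $(X,\Xi)(t,x)$ the characteristic starting from $(x,F_0(x))$. A solution is \emph{classical} on $[0,T]$ if $\rho_t$ is bounded in $C^\alpha$ and $X(t,\cdot)$ is bi-Lipschitz, uniformly in $t$. Such a solution exists for some $T>0$.

\begin{thrm}\label{t2}
Let $\mu$ be a classical solution on $[0,T]$. Assume that the initial configurations are well prepared for $\mu_0=\rho_0\otimes\delta_{F_0}$ and that $\xi_i(0)=F_0(x_i(0))$. There exists $T_*\in(0,T]$ such that, for $N$ large, the solution of \eqref{micro} exists on $[0,T_*]$ and satisfies there, for every $\gamma\in(0,\frac12]$,
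$$
d_{\min}(t)\ge cN^{-1/3},\qquad \max_i\big|z_i(t)-(X,\Xi)(t,x_i(0))\big|\le C_\gamma N^{-(1-\gamma)/3}.
$$
In particular $\mu^N\to\mu$ in $C([0,T_*];\cP)$. If the configurations are locally symmetric, one can take $T_*=T$.
\end{thrm}

\begin{thrm}\label{t3}
Let $\mu_0\in L^\infty$ be any probability density with compact support in $\R^3\times\cO$, and let $r_0,\lambda_0>0$. There exist initial configurations ($N$ even) well prepared for $\mu_0$, times $t_N=O(N^{-1/3})$ and a bounded Lipschitz function $\varphi$ with the following properties. The solution of \eqref{micro} exists on $[0,t_N]$, it satisfies \eqref{H1} and $d_{\min}\ge\lambda_0R$ there, and
$$
\liminf_{N\to\infty}\int\varphi(\xi)\,d(\mu^N_{t_N}-\mu_0)>0 .
$$
Consequently, whatever $T>0$, no subsequence of $\mu^N$ converges in $C([0,T];\cP)$.
\end{thrm}

\begin{rmrk}
If $\rho_0$ is uniform on a cube, the construction can start from a cubic grid and gives $W_\infty(0)\simeq d_{\min}(0)\simeq N^{-1/3}$. Thus even the strongest dilution assumption of \cite{Me2}, imposed at time zero with $r_0$ small, does not yield the mean-field limit. Moreover, along a subsequence, the configurations at time $t_N$ are well prepared for some $\mu_0'\ne\mu_0$. A time shift by $t_N$ does not change weak limits in $(t,x,\xi)$. So one of the two sequences fails to converge to a solution with the right initial datum even in this weaker sense.
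\end{rmrk}

Theorem \ref{t1} is conditional, and Theorem \ref{t3} shows that well-preparedness cannot replace its hypotheses. We do not prove convergence for independent random initial data with a density in $(x,\xi)$. That question is analogous to the derivation of the Vlasov--Poisson equation, for which we refer to \cite{HJ,DJ} and to the results announced in \cite{Coul,Newt}. The dynamics \eqref{micro} is neither Hamiltonian nor pairwise, and we do not use these works. The results closest to Theorem \ref{t2} are the monokinetic limits of \cite[Appendix]{Se}, which relies on a modulated energy, and of \cite{HMS2}, where the accelerations involve the milder kernel $|x|^{-1}$.

The proofs do not use the method of reflections. We show that \eqref{H1} alone confines the spheres to groups of bounded size and bounds the dissipation near each group. The velocities then follow by duality. For Theorem \ref{t2} we avoid the logarithmic loss by measuring the error in a discrete H\"older norm. This adapts the Lagrangian method for the Euler equations \cite[Chapter 4]{MB}, and the cancellation on symmetric configurations is borrowed from vortex methods \cite{GHL}. For Theorem \ref{t3} we let a positive fraction of the pairs pass each other at a distance of order $R$.

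\subsection{Outline of the paper}
Section \ref{s:two} treats a single pair. Section \ref{s:energy} contains the local energy estimate, and Section \ref{s:vel} the expansion of the velocities. The three theorems are proved in Sections \ref{s:t1}, \ref{s:t2} and \ref{s:t3}. The appendices deal with initial configurations and with the limit system.

\subsection{Notations}
Constants $c,C>0$ are independent of $N$ and may depend on $r_0$ and $\kappa g$. We write $B_r=B(0,r)$ and $d_{ij}=|x_i-x_j|$. We fix a smooth radial function $\chi$ with values in $[0,1]$, equal to $0$ on $B_{1/2}$ and to $1$ outside $B_1$, and we set $K_m^\eps=\chi(\cdot/\eps)K_m$ for $m=0,1$.

Let $B'\Subset B$ be concentric balls and let $\phi\in H^1(B)$ be divergence free. A cut-off and the Bogovskii operator \cite[Section III.3]{Galdi} give a field $\cT\phi\in\cH$, linear in $\phi$, which equals $\phi$ on $B'$ and vanishes outside $B$. It satisfies $\|\cT\phi\|\le C\|\phi\|_{H^1(B)}$, with $C$ depending only on the radii.

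\section{Two spheres in a Stokes flow}\label{s:two}
For $\xi\in\cO$, let $\cH_\xi$ be the space of fields admissible for the two balls $B(\pm\xi,1)$, and $\cH^0_\xi$ the subspace of fields vanishing on them. For $W\in\R^3$ we define $\psi^\pm_W\in\cH_\xi$ by
\begin{equation}\label{psi}
(\psi^\pm_W,\phi)=\tfrac12W\cdot\big(\phi(\xi)\pm\phi(-\xi)\big)\qquad\text{for all }\phi\in\cH_\xi .
\end{equation}
The value of an admissible field at a center is its mean over the ball, so Sobolev's inequality gives $\|\psi_W^\pm\|\le C|W|$. Both fields are orthogonal to $\cH^0_\xi$. By uniqueness, $\psi^+_W$ is even and $\psi^-_W$ is odd. We set
\begin{equation}\label{VB}
V(\xi)=\psi^+_{2f}(\xi),\qquad W\cdot\cB(\xi)E=(\psi^-_W,\phi_E),
\end{equation}
where $\phi_E\in\cH$ is any field equal to $Ex$ on the two balls. If $\Pi$ is the orthogonal projection on $\cH_\xi$, then $Ex+\Pi\phi_E-\phi_E$ is the flow past two force-free spheres. By \eqref{psi}, $\cB(\xi)E$ is half their relative velocity, as announced.

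\begin{lmm}\label{l:coef}
The functions $V$ and $\cB$ are real analytic on $\cO$. The function $V$ is bounded and not constant, and $|\cB(\xi)E-E\xi|\le C|E|$. Moreover
$$\xi\cdot\cB(\xi)E=A(|\xi|)\,\xi\cdot E\xi,$$
where $A$ is analytic, $A(s)\to1$ as $s\to\infty$, and $|A(1+h)|\le Ch\sqrt{\log(2/h)}$ for $0<h\le1$.
\end{lmm}

\begin{proof}
Fix $\xi_0$ and $\vartheta\in C_c^\infty$ equal to $\pm1$ near $\overline B(\pm\xi_0,1)$. For $\xi$ near $\xi_0$, the Piola transform associated with $x\mapsto x+\vartheta(x)(\xi-\xi_0)$ is an isomorphism of $\cH$. It acts on each ball by a translation and maps $\cH_{\xi_0}$ onto $\cH_\xi$. The pulled-back scalar product is a coercive form depending analytically on $\xi$. Hence the pulled-back solutions of \eqref{psi}, and then $V$ and $\cB$, are analytic. The same argument shows that \eqref{micro} is an analytic differential equation as long as the spheres do not touch. That $V$ is not constant follows from the classical expansion $V(\xi)=\kappa g+\Phi(2\xi)f+O(|\xi|^{-2})$, see \cite[Chapter 8]{KK}.

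If $|\xi|\le2$, we can choose $\|\phi_E\|\le C|E|$. If $|\xi|>2$, we take $\phi_E=\phi_1+\phi_2$, where $\phi_1=E(x\mp\xi)$ on $B(\pm\xi,1)$ with $\|\phi_1\|\le C|E|$, and $\phi_2\in\cH_\xi$ equals $\pm E\xi$ there. In both cases $|\cB(\xi)E-E\xi|\le C|E|$. The linear form $E\mapsto\xi\cdot\cB(\xi)E$ on traceless matrices is invariant under the orthogonal maps fixing $\xi$. It is therefore a multiple $A$ of $\xi\cdot E\xi$. By rotation invariance $A$ depends only on $|\xi|$, and the previous bound shows that $A$ is bounded and tends to $1$.

It remains to treat $\xi=(1+h)e_3$ with $h$ small. We use a lubrication field as in \cite{HT}. Write $x=(x',x_3)$, $r=|x'|$, $H(r)=1+h-\sqrt{1-r^2}\simeq h+r^2$ and $\mathcal G=\{r<\frac12,\ |x_3|<H(r)\}$. Choose $\zeta\in W^{2,\infty}$ supported in $B_4$ and equal to $\pm1$ on $B(\pm\xi,1)$, such that
$$\zeta=\frac{3x_3}{2H}-\frac{x_3^3}{2H^3}\quad\text{in }\mathcal G,$$
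and whose derivatives up to order two are bounded outside $\mathcal G$ uniformly in $h$. The field $\phi=\frac12\curl(\zeta\,e_3\times x)$ equals $\pm e_3$ on the balls. In $\mathcal G$ its components are $\phi'=-\frac12x'\partial_3\zeta$ and $\phi_3=\zeta+\frac12r\partial_r\zeta$. Thus $\partial_3\phi'=\frac32x'x_3H^{-3}$, and all other entries of $\nabla\phi$ are $O(1/H)$. In particular $\|\phi\|^2\ge c/h$, while $\int_{\mathcal G}H^{-2}\le C\log(2/h)$. For $w\in\cH^0_\xi$ we have
$$\int_{\mathcal G}\partial_3\phi'\cdot\partial_3w'=-\frac32\int_{\mathcal G}H^{-3}x'\cdot w'=0,$$
because $w$ has zero flux through each cylinder $\{r=\text{const}\}\cap\mathcal G$. So the orthogonal projection $w_0$ of $\phi$ on $\cH_\xi^0$ satisfies $\|w_0\|^2\le C\log(2/h)$.

By symmetry, $\psi^-_{e_3}=\pm\lambda e_3$ on the balls for some $\lambda$, and hence $\psi^-_{e_3}=\lambda(\phi-w_0)$. Testing \eqref{psi} with $\phi-w_0$ gives $\lambda=\|\phi-w_0\|^{-2}\le Ch$. Now take $\phi_E=Ex$ on $B_4$ with $\|\phi_E\|\le C|E|$. Then $(\phi,\phi_E)=0$, so
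$$|e_3\cdot\cB(\xi)E|=\lambda|(w_0,\phi_E)|\le Ch\sqrt{\log(2/h)}\,|E| .\qedhere$$
\end{proof}

As a consequence, the function
$$\Lambda(\xi)=\int_2^{|\xi|}\frac{ds}{(s-1)\sqrt{\log(e+1/(s-1))}}$$
satisfies
\begin{equation}\label{Lam}
|\nabla\Lambda(\xi)\cdot\cB(\xi)E|\le C|E|\qquad\text{on }\cO .
\end{equation}
The sets $\{|\Lambda|\le\text{const}\}$ are compact in $\cO$, so \eqref{Lam} will prevent a pair from closing or breaking up.

\begin{lmm}\label{l:far}
If $|\xi|\le M$, $|W|=1$ and $|y|\ge8M$, then
\begin{align*}
|f\cdot\psi^+_W(y)-W\cdot\Phi(y)f|+|\nabla\psi^+_W(y)|&\le C_M|y|^{-2},\\
|f\cdot\psi^-_W(y)-W\cdot\cB(\xi)[\nabla(\Phi f)(-y)]|+|\nabla\psi^-_W(y)|&\le C_M|y|^{-3}.
\end{align*}
\end{lmm}

\begin{proof}
Let $\cT$ be associated with $B_{2M}\Subset B_{4M}$. Let $F\in\R^3$, $\varphi\in C_c^\infty(\{|y|>4M\})$ and $v=\Phi*(\varphi F)$. Since $v-\cT v\in\cH^0_\xi$, we have $\int\varphi F\cdot\psi_W^\pm=(\psi_W^\pm,v)=(\psi_W^\pm,\cT v)$. Therefore
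$$F\cdot\psi_W^\pm(y)=\big(\psi^\pm_W,\cT[\Phi(\cdot-y)F]\big).$$
For a constant vector $b$, \eqref{psi} gives $(\psi^+_W,\cT b)=W\cdot b$ and $(\psi^-_W,\cT b)=0$. By \eqref{VB}, $(\psi^-_W,\cT[Ex])=W\cdot\cB(\xi)E$. It suffices to insert the Taylor expansions at $x=0$ of $\Phi(x-y)F$ and of its derivatives in $y$.
\end{proof}

\section{A local energy estimate}\label{s:energy}
In this section the time is fixed and lengths are measured in units of $R$. The spheres have radius one, and the rescaled velocity $u$ satisfies $(u,\phi)=f\cdot\sum_\beta\phi(y_\beta)$ for all admissible $\phi$. Assumption \eqref{H1} reads $\sum_\beta(1+|x-y_\beta|)^{-1}\le P$. Constants may depend on $P$.

\begin{lmm}\label{l:balls}
There are disjoint balls $D_k=B(c_k,s_k)$ with $2\le s_k\le L:=2e^{10P}$ such that each $B(y_\beta,2)$ lies in one of them. The ball $D_k$ contains $s_k/2$ spheres.
\end{lmm}

\begin{proof}
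We use the merging procedure familiar from Ginzburg--Landau theory \cite{Sa}. Start from the balls $B(y_\beta,2)$. As long as two balls intersect, replace them by a ball which contains both and whose radius is the sum of their radii. Only the bound on the final radii needs a proof.

Starting from $D_k$, undo the mergers, always keeping the larger ball. This gives nested balls containing some center $y$, with radii $2=\sigma_0<\dots<\sigma_n=s_k$ and $\sigma_{l+1}\le2\sigma_l$. At step $l$, exactly $(\sigma_{l+1}-\sigma_l)/2$ new centers are added, all within distance $4\sigma_l$ of $y$. Hence
$$P\ge\sum_l\frac{\sigma_{l+1}-\sigma_l}{10\sigma_l}\ge\frac1{10}\log\frac{s_k}2 .\qedhere$$
\end{proof}

To \emph{flatten} a divergence-free field $\phi$ in $D_k$ means to replace it by $\tilde\phi=\phi-\cT(\phi-\fint_{D_k}\phi)$, where $\cT$ is associated with $B(c_k,s_k-1)\Subset D_k$. The new field is constant on the spheres of $D_k$ and unchanged outside $D_k$, and
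\begin{equation}\label{flat}
\|\phi-\tilde\phi\|_{H^1(D_k)}\le C\|\nabla\phi\|_{L^2(D_k)} .
\end{equation}

\begin{prpstn}\label{p:energy}
For every $x\in\R^3$ we have $\int_{B(x,L)}|\nabla u|^2\le C$.
\end{prpstn}

\begin{proof}
The proof is a Campanato iteration. Take $x=0$ and set
$$e(r)=\int_{B_r}|\nabla u|^2,\qquad\theta(r)=\frac1r\#\{\beta:|y_\beta|\le3r\}.$$
We claim that if $r\ge L$ and $\theta=\theta(r)$ is small enough, then
\begin{equation}\label{decay}
e(\lambda r)\le C_0(\lambda^3+\theta)e(r)+C_0r\qquad\text{for all }\lambda\le\tfrac14 .
\end{equation}

At most $r\theta$ of the balls $D_k$ meet $B_r$. For these balls and $\varrho\in(r/2,r)$, put $t_k=||c_k|-\varrho|$. The mean over $\varrho$ of $\sum_k\min(1,(4L/t_k)^3)$ is at most $C\theta<1$. So we can fix $\varrho$ such that $t_k>4L$ for all these $k$ and $\sum_kt_k^{-3}\le C\theta$. In particular no $D_k$ meets $\partial B_\varrho$.

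Let $v$ solve the homogeneous Stokes equations in $B_\varrho$ with $v=u$ on $\partial B_\varrho$. Its Dirichlet energy is at most $e(r)$, and interior regularity gives
\begin{equation}\label{int}
|\nabla v(y)|^2\le C(\varrho-|y|)^{-3}e(r).
\end{equation}
Flatten $v$ in every $D_k\subset B_\varrho$. By \eqref{flat} and \eqref{int}, the resulting field satisfies $\|v-\tilde v\|^2\le C\theta e(r)$. The field $w=(u-\tilde v)1_{B_\varrho}$ is admissible and $\int_{B_\varrho}\nabla v:\nabla w=0$. Hence
$$\|w\|^2=f\cdot\sum_{|y_\beta|<\varrho}w(y_\beta)+(v-\tilde v,w).$$
The sum is the integral of $w$ against the sum of the normalized indicator functions of these spheres. The squared $\dot H^{-1}$ norm of that function is at most $C\sum_{\beta,\beta'}(1+|y_\beta-y_{\beta'}|)^{-1}\le CPr\theta$. Thus $\|w\|^2\le Cr+C\theta e(r)$. Writing $u=v+(\tilde v-v)+w$ in $B_{\lambda r}$ and using \eqref{int} proves \eqref{decay}.

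Fix $\lambda\le\frac14$ with $C_0\lambda^2\le\frac14$, and then a small $\theta_0$ with $C_0\theta_0\le\lambda/4$. Let $r_n=\lambda^{-n}L$ and $m_n=e(r_n)/r_n$. We always have $m_n\le m_{n+1}/\lambda$. If $\theta(r_{n+1})\le\theta_0$, then \eqref{decay} gives $m_n\le\frac12m_{n+1}+C_0/\lambda$. Since
$$\sum_n\theta(r_n)\le C\sum_\beta(1+|y_\beta|)^{-1}\le CP,$$
the second inequality fails for at most $n_0=CP/\theta_0$ values of $n$. Finally $m_n\to0$, because $u\in\cH$. Descending in $n$, we obtain $m_0\le2C_0\lambda^{-1-n_0}$.
\end{proof}

\section{First order terms of the velocities}\label{s:vel}
We return to the original variables and set, for $m=0,1$,
$$E_i^m=\frac1{2N}\sum_{\beta\not\sim i,\ |x_i-y_\beta|\ge R}K_m(x_i-y_\beta).$$

\begin{prpstn}\label{p:vel}
Assume \eqref{H1}. For every $i$ such that $|\xi_i|\le M$,
$$
|\dot x_i-V(\xi_i)-E_i^0|\le CR^2\sum_{\beta\not\sim i}d_{i\beta}^{-2},\qquad
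|\dot\xi_i-\cB(\xi_i)E^1_i|\le CR^2\sum_{\beta\not\sim i}d_{i\beta}^{-3},
$$
where $C$ depends only on $P$, $M$ and $\kappa g$.
\end{prpstn}

\begin{proof}
Put the origin at $x_i$ and rescale lengths as in Section \ref{s:energy}. Let $|W|=1$. Since $u\in\cH_{\xi_i}$, definition \eqref{psi} gives
$$(u,\psi^+_W)=W\cdot\dot x_i,\qquad(u,\psi_W^-)=R\,W\cdot\dot\xi_i .$$
Let $(\psi,p)$ stand for $(\psi_W^+,2)$ or $(\psi_W^-,3)$. Flatten $\psi$ in each $D_k$ that contains a sphere $\beta\not\sim i$. The resulting field $\tilde\psi$ is admissible for all $2N$ spheres, so
$$(u,\psi)=f\cdot\sum_\beta\fint_{B(y_\beta,1)}\tilde\psi+(u,\psi-\tilde\psi).$$
By \eqref{flat} and Proposition \ref{p:energy}, summing over the flattened balls,
$$
\Big|(u,\psi)-f\cdot\sum_\beta\fint_{B(y_\beta,1)}\psi\Big|\le C\sum_k\|\nabla\psi\|_{L^2(D_k)}\le C\sum_{\beta\not\sim i}(1+|y_\beta|)^{-p}.
$$
In the last step we used Lemma \ref{l:far} when $|y_\beta|\ge8M+4L$, and $\|\psi\|\le C$ otherwise.

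The two spheres of the pair $i$ contribute $2f\cdot\psi^+_W(\xi_i)=(\psi_{2f}^+,\psi_W^+)=W\cdot V(\xi_i)$ in the even case, and $0$ in the odd case. By Lemma \ref{l:far}, a sphere $\beta\not\sim i$ with $|y_\beta|\ge1$ contributes $W\cdot\Phi(y_\beta)f$, respectively $W\cdot\cB(\xi_i)[\nabla(\Phi f)(-y_\beta)]$, up to $O((1+|y_\beta|)^{-p})$. For bounded $|y_\beta|$ this holds simply because all terms are bounded, and a sphere with $|y_\beta|<1$ is likewise absorbed in the error. We conclude by undoing the scaling, since $R\Phi f=K_0/(2N)$.
\end{proof}

Replacing each $y_\beta$ by the center of its pair and using the mean value theorem gives the following.

\begin{crllr}\label{c:vel}
Assume \eqref{H1}, $|\xi_j|\le M$ for all $j$, and $d_{\min}\ge4MR$. Then
\begin{align*}
\dot x_i&=V(\xi_i)+\frac1N\sum_{j\ne i}K_0(x_i-x_j)+O\Big(N^{-2}\sum_{j\ne i}d_{ij}^{-2}\Big),\\
\dot\xi_i&=\cB(\xi_i)\,\frac1N\sum_{j\ne i}K_1(x_i-x_j)+O\Big(N^{-2}\sum_{j\ne i}d_{ij}^{-3}\Big).
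\end{align*}
\end{crllr}

\section{Proof of Theorem \ref{t1}}\label{s:t1}
Let $\sigma^N=\frac1{2N}\sum_\beta\delta_{y_\beta}$. For a probability measure $\sigma$, set
$$b^\eps[\sigma](x,\xi)=\big(V(\xi)+K_0^\eps*\sigma(x),\ \cB(\xi)\,K_1^\eps*\sigma(x)\big).$$
If $|\xi_i|\le M$ and $2MR\le\eps\le1$, the spheres of the pair $i$ do not contribute to $K_m^\eps*\sigma^N(x_i)$. Proposition \ref{p:vel} then gives
\begin{equation}\label{approx}
|\dot z_i-b^\eps[\sigma^N](z_i)|\le C_M(S_i^\eps+R\eps^{-3}).
\end{equation}
Moreover, for every $\eps_1\le1$ and with $C$ independent of $M$, $\eps$ and $\eps_1$,
\begin{equation}\label{field}
|K_m^\eps*\sigma^N(x_i)|\le C(\eps_1^{-2}+S_i^{\eps_1}).
\end{equation}

\subsection{Compactness}
Fix $\delta>0$. For $N$ large, all but $\delta N$ of the $z_i(0)$ lie in a fixed compact subset of $\R^3\times\cO$, on which $|\Lambda|\le\Lambda_0$. By \eqref{H2}, there is $\eps_1$ such that $I_i^{\eps_1}\le1$ for all but $\delta N$ indices. Consider an index with both properties, and let $\Lambda_1>\Lambda_0$. As long as $|\Lambda(\xi_i)|\le\Lambda_1$, estimates \eqref{Lam}, \eqref{approx} and \eqref{field} yield
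$$|\Lambda(\xi_i(t))|\le\Lambda_0+C(T\eps_1^{-2}+1)+C(\Lambda_1)(I_i^\eps+TR\eps^{-3}).$$
Choose $\Lambda_1=\Lambda_0+C(T\eps_1^{-2}+1)+2$. By \eqref{H2} again, we can choose $\eps$ so that, for $N$ large, the last term is at most $1$ for all but $\delta N$ indices. For the remaining indices, $|\Lambda(\xi_i)|$ never reaches $\Lambda_1$, and \eqref{approx} and \eqref{field} also bound $x_i$.

Thus at least $(1-3\delta)N$ trajectories, which we call good, stay in a compact set $\mathcal K_\delta\subset\R^3\times\cO$ and satisfy $I_i^{\eps_1}\le1$. For every $\eps\le1$ and $N$ large, they also satisfy
$$|z_i(t)-z_i(s)|\le C_\delta\big(\eps^{-2}|t-s|+I_i^\eps+R\eps^{-3}\big).$$
Together with \eqref{H2}, this controls the modulus of continuity in probability under $\eta^N=\frac1N\sum_i\delta_{z_i(\cdot)}$. Hence $(\eta^N)$ is tight on $C([0,T];\R^6)$, see \cite[Theorem 7.3]{Bi}. If $\eta^N\to\eta$ along a subsequence, then $\mu^N\to\mu$ in $C([0,T];\cP)$, where $\mu_t$ is the law of $z(t)$ under $\eta$.

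\subsection{Identification of the limit}
The spheres of a good pair lie within $C_\delta R$ of its center, and $\delta$ is arbitrary. So $\sigma_t^N\to\rho_t$ uniformly in $t$. For fixed $\eps$, it follows that $K_m^\eps*\sigma^N\to K_m^\eps*\rho$ uniformly, and the same holds for the kernel $(\eps+|\cdot|)^{-2}$. For a path $z=(x,\xi)$ in $\R^3\times\cO$, define
$$
J^\eps(z)=\int_0^T\!\!\int\frac{\rho_t(dy)\,dt}{(\eps+|x(t)-y|)^2},\qquad
\Gamma^\eps(z)=\sup_{t\le T}\Big|z(t)-z(0)-\int_0^tb^\eps[\rho_s](z(s))\,ds\Big| .
$$
As $N\to\infty$, good trajectories satisfy $J^\eps(z_i)\le1+T\eps_1^{-2}+o(1)$ and, by \eqref{approx}, $\Gamma^\eps(z_i)\le C_\delta I_i^\eps+o(1)$. Let $\theta>0$ and consider the closed set of paths which stay in $\mathcal K_\delta$ and satisfy $J^\eps\le2+T\eps_1^{-2}$ and $\Gamma^\eps\le\theta$. For all small $\eps$, its $\eta^N$-measure is at least $1-4\delta$ when $N$ is large. Hence so is its $\eta$-measure.

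Since $J^\eps$ is monotone in $\eps$, we deduce that $\eta$-almost every path stays in $\R^3\times\cO$ and satisfies $J^0<\infty$. Moreover $\Gamma^\eps\to0$ in probability. On a path with $J^0<\infty$ we may let $\eps\to0$ in $\Gamma^\eps$ by dominated convergence, and we obtain \eqref{char}.\qed

\section{Proof of Theorem \ref{t2}}\label{s:t2}
Since $\rho_t$ is bounded in $C^\alpha$, Schauder estimates bound $u$ in $C^{2,\alpha}$. Hence $\nabla X$ and $\nabla\Xi$ are bounded in $C^\alpha$, and by \eqref{Lam} $\Xi$ stays in a compact subset of $\cO$. We set
$$(\bar x_i,\bar\xi_i)=(X,\Xi)(t,x_i(0)),\qquad q_i=x_i-\bar x_i,\qquad p_i=\xi_i-\bar\xi_i,$$
and we write $\bar x_{ij}=\bar x_i-\bar x_j$ and $q_{ij}=q_i-q_j$. As $X$ is bi-Lipschitz, the points $\bar x_i$ are $ca$-separated and $\nu_t=\frac1N\sum_i\delta_{\bar x_i}-\rho_t$ satisfies \eqref{D}, uniformly in $t\le T$. All these measures are supported in a fixed ball. We use the counting bounds \eqref{count} without further mention. For $\gamma\in(0,\frac12]$ we define
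$$\|q\|_\gamma=\max_i|q_i|+\max_{i\ne k}\frac{|q_i-q_k|}{|x_i(0)-x_k(0)|^\gamma}.$$
This is an algebra norm, and $\|q\|_\gamma\le Ca^{-\gamma}\max_i|q_i|$. Constants may depend on $\gamma$.

\subsection{Consistency and stability}
\begin{lmm}\label{l:cons}
Let $m\in\{0,1\}$ and $e_i=\frac1N\sum_{j\ne i}K_m(\bar x_{ij})-K_m*\rho_t(\bar x_i)$. Then $\|e\|_\gamma\le C\omega_Na^{1-\gamma}$, where $\omega_N=1$ in general and $\omega_N\to0$ in the locally symmetric case. Moreover, for all $i$ and $r\ge ca$,
\begin{equation}\label{trunc}
\Big|\frac1N\sum_{j:\,|\bar x_{ij}|>r}\nabla K_m(\bar x_{ij})\Big|\le C .
\end{equation}
\end{lmm}

\begin{proof}
Let $G_s=K_m^s-K_m^{2s}$, so that $K_m^r=\sum_{l\ge0}G_{2^lr}$. Only the scales $s\le C$ contribute below. For $ca\le s\le C$, condition \eqref{D} gives
\begin{equation}\label{dyad}
|G_s*\nu_t|\le Ca,\qquad|\nabla G_s*\nu_t|\le Ca/s .
\end{equation}
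Also $|\nabla G_s*\rho_t|\le Cs^\alpha$, because $\nabla G_s$ has zero integral. Summing over $s=2^lr$ bounds $\frac1N\sum_j\nabla K^r_m(\bar x_{ij})$. This differs from the sum in \eqref{trunc} by $O(1)$, which proves \eqref{trunc}.

Next let $\ell\ge1$ and write $e_i=K_m^{\ell a}*\nu_t(\bar x_i)+n_i$. By \eqref{dyad}, the $C^\gamma$ norm of $G_s*\nu_t$ is at most $Cas^{-\gamma}$. Therefore
$$\|e\|_\gamma\le C\ell^{-\gamma}a^{1-\gamma}+Ca^{-\gamma}\max_i|n_i| .$$
The term $n_i$ involves the kernel $K_m-K_m^{\ell a}$, which is supported in $\overline B_{\ell a}$, so $|n_i|\le C(\ell a)^{2-m}$. The choice $\ell=1$ gives the general bound.

In the locally symmetric case, it is enough to show that $\max_i|n_i|=o(a)$ for $m=1$ and each fixed $\ell$, uniformly in $t$. The kernel $k=K_1-K_1^\ell$ is odd, so the contribution of $\rho_t$ to $n_i$ is $O((\ell a)^{1+\alpha})$. The discrete contribution is $a\sum_{j\ne i}k(\bar x_{ij}/a)$. This sum has a bounded number of relevant terms, and for these
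$$\bar x_{ij}/a=\nabla X(t,x_i(0))\,(x_i(0)-x_j(0))/a+o(1).$$
By separation we may cut $k$ off near the origin. The functions $k(\nabla X(t,x)\,\cdot)$ then form a precompact family of odd continuous functions supported in a fixed ball. Hence \eqref{sym} holds uniformly over this family, and the sum tends to zero.
\end{proof}

\begin{lmm}\label{l:stab}
Assume that $|q_{ij}|\le|\bar x_{ij}|/10$ for all $i,j$, and let
$$\Sigma_i=\frac1N\sum_{j\ne i}\big(K_m(x_i-x_j)-K_m(\bar x_{ij})\big).$$
Then $\|\Sigma\|_\gamma\le C\|q\|_\gamma$.
\end{lmm}

\begin{proof}
Put $U(x,q)=K_m(x+q)-K_m(x)$. We have $|U(\bar x_{ij},q_{ij})|\le C\|q\|_\gamma|\bar x_{ij}|^{\gamma-3}$, so $|\Sigma_i|\le C\|q\|_\gamma$. Fix $i\ne k$ and let $d=|\bar x_{ik}|$. By the same bound, the indices $j$ with $|\bar x_{ij}|\le4d$ contribute at most $Cd^\gamma\|q\|_\gamma$ to $\Sigma_i$ and to $\Sigma_k$. For the other indices, Taylor's formula and $|q_{ik}|\le d$ give
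\begin{align*}
U(\bar x_{ij},q_{ij})-U(\bar x_{ij},q_{kj})&=\nabla K_m(\bar x_{ij})q_{ik}+O\big(d\,\|q\|_\gamma|\bar x_{ij}|^{\gamma-4}\big),\\
U(\bar x_{ij},q_{kj})-U(\bar x_{kj},q_{kj})&=O\big(d\,\|q\|_\gamma|\bar x_{ij}|^{\gamma-4}\big).
\end{align*}
Summing over $j$ and using \eqref{trunc}, we get $|\Sigma_i-\Sigma_k|\le Cd^\gamma\|q\|_\gamma$.
\end{proof}

\subsection{Conclusion}
Let $Q_\gamma=\|q\|_\gamma+\|p\|_\gamma$, so that $Q_\gamma(0)=0$. Let $T_N\le T$ be the largest time up to which the solution of \eqref{micro} exists and $Q_{1/2}\le\eps_0a^{1/2}$. We take $\eps_0$ so small that this bound implies $|q_{ij}|\le|\bar x_{ij}|/10$. Up to time $T_N$, and for $N$ large, we then have $d_{\min}\ge ca$, the $\xi_i$ stay in a compact subset of $\cO$, and $\|\xi\|_\gamma\le C$ for $\gamma\le\frac12$. In particular the spheres stay away from contact, \eqref{H1} holds, and Corollary \ref{c:vel} applies with remainders $O(N^{-1}\log N)$.

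Subtract the characteristic equations \eqref{char} from the expansions of Corollary \ref{c:vel}. As $V$ and $\cB$ are smooth,
$$\|V(\xi)-V(\bar\xi)\|_\gamma+\|\cB(\xi)-\cB(\bar\xi)\|_\gamma\le C\|p\|_\gamma,$$
while $\|\cB(\xi)\|_\gamma$ and $\|\nabla u(\bar x)\|_\gamma$ are bounded. We may assume $\omega_N\ge a$, which absorbs the remainders. Lemmas \ref{l:cons} and \ref{l:stab} then give, on $[0,T_N]$,
$$Q_\gamma(t)\le C\int_0^t\big(Q_\gamma+\omega_Na^{1-\gamma}\big)ds,\qquad\text{hence}\qquad Q_\gamma(t)\le\omega_N(e^{Ct}-1)a^{1-\gamma}.$$
Take $\gamma=\frac12$ and choose $T_*$ with $e^{CT_*}-1<\eps_0$. Then $T_N\ge T_*$. If $\omega_N\to0$, then $T_N=T$ for $N$ large. The same inequality for general $\gamma$ is the stated error bound.\qed

\section{Proof of Theorem \ref{t3}}\label{s:t3}
We prescribe the configuration at the moment of the encounters and solve \eqref{micro} both backward and forward. A fixed point argument then adjusts the initial orientations.

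\subsection{Choice of the encounters}
Let $\pi$ be the probability measure with density $\mu_0(x,\xi)\mu_0(x,\xi')/\rho_0(x)$. By Lemma \ref{l:sites}, there are $N/2$ sites $o_k$ in a fixed ball, at mutual distances at least $c_0a$, whose empirical measure satisfies \eqref{D}. We attach to each site two labels $\zeta_{2k-1},\zeta_{2k}$ in the projection of $\supp\mu_0$ on $\cO$, in such a way that the empirical measure of $(o_k,\zeta_{2k-1},\zeta_{2k})$ converges to $\pi$. For instance, transport $\rho_0$ onto the sites at vanishing cost, draw the labels of different sites independently from $\pi$ conditioned on the corresponding cell, and use the law of large numbers.

Write $v=V(\xi)-V(\xi')$ and consider on the connected set $\cO^2$ the analytic functions
$$A(|\xi|),\qquad|\xi\times v|^2,\qquad|v|^2\,\xi\cdot f+(\xi\cdot v)(f\cdot v).$$
None of them vanishes identically. For the first, this follows from Lemma \ref{l:coef}. If the second did, then $V(\xi')-V(\xi'')$ would be parallel to every $\xi$, and $V$ would be constant. The third is nonzero when $\xi$ is parallel to $f$ and $v\ne0$. Their zero sets are therefore Lebesgue null. Since the $(\xi,\xi')$-marginal of $\pi$ has a density, its support contains a point $(\xi_*,\xi_*')$ at which all three are nonzero. From now on,
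$$v=V(\xi_*)-V(\xi_*'),\qquad\Theta=\cB(\xi_*)\int_\R K_1(\xi_*+sv)\,ds .$$
We have $|\xi_*+sv|\ge2c_1(1+|s|)$ for some $c_1>0$. Euler's identity $K_1(y)y=-K_0(y)$ gives $K_1(\xi_*+sv)\xi_*=-\frac d{ds}[sK_0(\xi_*+sv)]$. Hence
$$\xi_*\cdot\Theta=-2A(|\xi_*|)\,\xi_*\cdot K_0(v)\ne0 .$$

We will choose $\delta$ small, then $\lambda$ large, then $N$ large. The constants below do not depend on these parameters. The site $k$ is \emph{active} if $|\zeta_{2k-1}-\xi_*|<\delta$ and $|\zeta_{2k}-\xi'_*|<\delta$. For fixed $\delta$, the proportion of active sites is bounded below as $N\to\infty$. At time $0$ we set
$$x_{2k}=o_k,\qquad x_{2k-1}=\begin{cases}o_k+\lambda\xi_*/N&\text{if $k$ is active,}\\ o_k+\frac14c_0a\,e_1&\text{otherwise,}\end{cases}\qquad\xi_j=\omega_j,$$
where $\omega$ is a parameter in $\Omega=\prod_j\overline B(\zeta_j,\delta)$.

\subsection{Control of the trajectories}
For an active site, put $w=x_{2k-1}-x_{2k}$. We claim that there are $\tau_0,C_1>0$ such that, with $\tau=\tau_0a$ and for all $\omega\in\Omega$, the solution exists on $[-\tau,\tau]$ and satisfies
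\begin{equation}\label{boot}
|x_j(t)-x_j(0)|\le\frac{c_0a}{20},\qquad|\xi_j(t)-\omega_j|\le\delta,\qquad|\dot w-v|\le C_1\delta\ \text{ at active sites}.
\end{equation}
Consider an interval containing $0$ on which \eqref{boot} holds. If $C_1\delta\le c_1$, then on this interval
\begin{equation}\label{w}
|w(t)-\lambda\xi_*/N-tv|\le C_1\delta|t|,\qquad|w(t)|\ge c_1(\lambda/N+|t|).
\end{equation}
All other distances between centers exceed $c_0a/10$, and the $\xi_j$ stay in a fixed compact subset of $\cO$. So \eqref{H1} holds with a fixed $P$. For $\lambda$ large, $d_{\min}\ge\lambda_0R$ and Corollary \ref{c:vel} applies. It gives $|\dot x_j|\le C$ for all $j$, and $|\dot\xi_j|\le C$ at inactive sites. At an active site it gives
\begin{equation}\label{kick}
\dot\xi_{2k-1}=\frac1N\cB(\xi_{2k-1})K_1(w)+O\big(1+N^{-2}|w|^{-3}\big),
\end{equation}
the same formula for $\xi_{2k}$ with $-w$ in place of $w$, and, since $K_0$ is even,
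$$\dot w=V(\xi_{2k-1})-V(\xi_{2k})+O(a+\lambda^{-2}).$$
With \eqref{w} we obtain
$$|x_j(t)-x_j(0)|\le C\tau_0a,\qquad|\xi_j(t)-\omega_j|\le C(\lambda^{-1}+a),\qquad|\dot w-v|\le C(\delta+a+\lambda^{-2}),$$
where $C$ does not depend on $C_1$ or on $\tau_0\le1$. Take $\tau_0$ small and $C_1=4C$. For $\lambda$ and $N$ large, these bounds are strictly better than \eqref{boot}, and they hold at $t=0$. The claim follows by continuity.

The map $\omega\mapsto\zeta+\omega-\xi(-\tau)$ is continuous and, by \eqref{boot}, sends $\Omega$ into itself. By Brouwer's theorem we can choose $\omega$ so that $\xi_j(-\tau)=\zeta_j$ for all $j$. At times $\pm\tau$, each center is within $Ca$ of its site, which preserves \eqref{D}, and $d_{\min}\ge ca$ by \eqref{w}. Hence the configuration at time $-\tau$ is well prepared for $\mu_0$. We take it as the initial configuration and set $t_N=2\tau$.

\subsection{The change of the orientations}
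Integrate \eqref{kick} over $[-\tau,\tau]$ and substitute $t=\lambda s/N$. By \eqref{w}, $w=\frac\lambda N(\xi_*+sv+O(\delta|s|))$. Moreover $|\xi_{2k-1}-\xi_*|\le3\delta$ and $N\tau/\lambda\to\infty$. Therefore, uniformly over the active sites,
$$\xi_{2k-1}(\tau)-\xi_{2k-1}(-\tau)=\lambda^{-1}\big(\Theta+O(\delta+\lambda^{-1})\big)+o(1).$$
As $v\ne0$, we have $\xi_*\ne\xi'_*$. Let $\varphi$ be a bounded Lipschitz function equal to $\Theta\cdot\xi$ near $\xi_*$ and to $0$ near $\xi'_*$. For $\delta$ small and $\lambda,N$ large, $\varphi(\xi_{2k-1})$ increases by at least $|\Theta|^2/(2\lambda)$ at every active site, while $\varphi(\xi_{2k})$ stays equal to zero. At inactive sites, $\varphi(\xi_j)$ changes by $O(a)$. Since a positive proportion of the sites is active, the stated lower bound follows.

Finally, convergence of a subsequence in $C([0,T];\cP)$ would imply $\mu^N_{t_N}\to\mu_0$ along it, which is now excluded.\qed

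\appendix
\section{Initial configurations}\label{a:conf}
If the points $x_j$ are $ca$-separated, at most $CNr^3$ of them satisfy $0<d_{ij}\le r$. A dyadic decomposition gives
\begin{equation}\label{count}
\frac1N\sum_{j:\,0<d_{ij}\le r}d_{ij}^{-p}\le Cr^{3-p}\quad(0\le p<3),\qquad\frac1N\sum_{j:\,d_{ij}>r}d_{ij}^{-p}\le Cr^{3-p}\quad(p>3).
\end{equation}
In particular, \eqref{H1} holds when the orientations are bounded and the centers form the union of two such families in a fixed ball.

\begin{lmm}\label{l:sites}
Let $\rho_0$ be a bounded probability density with compact support. There are $N$ points in a fixed ball which are $ca$-separated and satisfy \eqref{D}.
\end{lmm}

\begin{proof}
Tile a box containing $\supp\rho_0$ by cubes $Q_l$ of side $(N\|\rho_0\|_\infty)^{-1/3}$ and centers $c_l$, numbered so that consecutive cubes are adjacent. Let $m_l$ be the mass of the first $l$ cubes. Put $\lfloor Nm_l\rfloor-\lfloor Nm_{l-1}\rfloor\in\{0,1\}$ points at $c_l$. With $\vartheta_l=m_l-\lfloor Nm_l\rfloor/N$, summation by parts gives
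$$\int\phi\,d\nu=\sum_l\vartheta_l\big(\phi(c_{l+1})-\phi(c_l)\big)+\sum_l\int_{Q_l}(\phi(c_l)-\phi)\rho_0 .$$
Each term is at most $Ca\|\nabla\phi\|_\infty/N$, and at most $CNr^3$ terms are nonzero.
\end{proof}

Here are examples of locally symmetric configurations. Let $\rho_0=h\otimes h\otimes h$, with $h\in C^\alpha_c(\R)$ a probability density, and let $N=n^3$. Take the product grid built on points $s_l$ with $\int_{-\infty}^{s_l}h=(l-\frac12)/n$. These points are $a/\|h\|_\infty$-separated. Their distribution function differs from that of $h$ by at most $a$, which gives \eqref{D} after an integration by parts in each variable. If $s_l\to s$, the rescaled set $\{(s_{l'}-s_l)/a\}$ converges locally to $\mathbb Z/h(s)$ when $h(s)>0$, and to $\{0\}$ otherwise. This gives \eqref{sym}. These properties persist under smooth diffeomorphisms of $\R^3$.

\section{Existence and uniqueness for the limit system}\label{a:wp}
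\begin{prpstn}
Let $\mu_0$ have compact support in $\R^3\times\cO$. Then \eqref{limit} has at most one solution with bounded $\rho$. If $\mu_0\in L^\infty$, such a solution exists for a positive time. If $\mu_0=\rho_0\otimes\delta_{F_0}$ is as in Theorem \ref{t2}, a classical solution exists for a positive time.
\end{prpstn}

\begin{proof}
The argument is the usual one for the Vlasov--Poisson equation, compare \cite{Lo}. Let $\ell(s)=s\log(e+1/s)$. If $\rho_t$ are probability densities bounded by $L$, then $u$ and $\nabla u$ are bounded and have modulus of continuity $C_L\ell$. So the characteristic flow $Z[\rho]=(X[\rho],\Xi[\rho])$ is well defined, and by \eqref{Lam} it keeps $\supp\mu_0$ in a compact subset of $\R^3\times\cO$.

Let $\rho^k=X^k_\#\mu_0$, $k=1,2$, be bounded by $L$, and let $D(t)=\|X^1-X^2\|_{L^\infty(\mu_0)}$. Integrating
$$|K_m(x-X^1)-K_m(x-X^2)|\le C\sum_{k=1,2}\min\big(|x-X^k|^{-1-m},\,D|x-X^k|^{-2-m}\big)$$
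against $\mu_0$ gives $\|u^1-u^2\|_{W^{1,\infty}}\le C_L\ell(D)$. Hence $D'(t)=\|Z[\rho^1]-Z[\rho^2]\|_{L^\infty(\mu_0)}$ satisfies
$$D'(t)\le C_L\int_0^t\big(\ell(D')+\ell(D)\big)ds.$$
Osgood's lemma yields uniqueness. It also yields the convergence of the iteration $\rho\mapsto X[\rho]_\#\mu_0$, provided that the iterates remain bounded by $L$.

Let $\mu_0\in L^\infty$ be supported in $\{|\xi|\le M\}$. The divergence of the characteristic field is bounded by $C_L$ on the relevant compact set. So the bound $L=2\|\mu_0\|_\infty|B_{2M}|$ is preserved for $T$ small.

Let now $\mu_0=\rho_0\otimes\delta_{F_0}$ and $\|\rho_t\|_{C^\alpha}\le L$. Then $\|u\|_{C^{2,\alpha}}\le C_L$, and so $\|\nabla X-\mathbb I\|_{C^\alpha}\le C_LT\le\frac12$ for $T$ small. The new density $(\rho_0/\det\nabla X)\circ X^{-1}$ is then bounded in $C^\alpha$ by a constant depending only on $\rho_0$, which we take as $L$. These bounds pass to the limit, so the solution is classical.
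\end{proof}

\end{document}
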